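\documentclass[12pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The Chaotic Range of Boltzmann's Billiard Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a particle in the potential $V(r)=-\alpha/r-\beta/r^2$, $\alpha>0$, which is reflected by a straight wall and moves on the side of the centre. We find all real values of $\beta$ and of the energy $h$ for which the billiard map has positive topological entropy. For $h\ge0$ and $\beta>0$ we also prove that a complete orbit is determined by its winding numbers, and that all sequences of non-zero integers occur if and only if $\beta$ lies below a finite threshold, which we characterise.
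\end{abstract}

\section{Introduction}

Boltzmann \cite{Boltzmann} proposed the following system as an illustration of his ergodic hypothesis. A particle moves in the plane in the potential
\[
V(z)=-\frac{\alpha}{r}-\frac{\beta}{r^2},\qquad z=(x,y),\quad r=|z|,
\]
and bounces elastically on the line $\ell=\{y=-L\}$. Throughout the paper $\alpha,L>0$, and the particle moves in the half-plane $\mathcal P=\{y>-L\}$, which contains the centre. The coefficient $\beta$ and the energy $h$ are real numbers.

For $\beta=0$ the billiard is integrable, by a theorem of Gallavotti and Jauslin \cite{GJ}; see also \cite{Zhao}. Felder \cite{Felder} described the integrable motion and applied KAM theory to small $|\beta|$, with the particle on the far side of the wall. Plum, Takeuchi and Zhao \cite{PTZ} observed chaos numerically at negative energy.

The closest work to ours is that of De Blasi, Takeuchi and Terracini \cite{DTT}. For $h>0$ and sufficiently small $\beta>0$, they construct an invariant set on which the billiard map is semi-conjugate to the shift on $(\Z\setminus\{0\})^\Z$. They leave aside the cases $h\le 0$ and $\beta<0$. Baranzini \cite{Bar} obtains a semi-conjugacy with a Bernoulli shift for $n$-centre billiards with a distant straight wall at positive energy, and remarks that his argument adapts to one strongly singular centre, as in the case $\beta,h>0$ here. Related symbolic dynamics in bounded tables are built in \cite{BDT,BT}.

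Our aim is to decide for every pair $(\beta,h)$ whether the billiard is chaotic, and to find the exact range in which the theorem of \cite{DTT} holds when $h\geq0$. We first fix the terminology.

\begin{defi}
Let $M=\{(x,p)\in\R^2: p^2<2(h-V(x,-L))\}$. A point $\zeta=(x,p)\in M$ stands for a bounce at $(x,-L)$ with incoming velocity $(p,-w)$ and outgoing velocity $(p,w)$, where $w=\sqrt{2(h-V)-p^2}>0$. If the outgoing solution comes back to $\ell$ without collision, and its first return is transversal, the next bounce is denoted by $F(\zeta)$. The solution between the two bounces is an \emph{arc}. Its \emph{winding number} is the index about the origin of the loop obtained by closing it with a segment of $\ell$.

We write $\Lambda$ for the set where all forward and backward iterates of $F$ are defined, and $\Pi:\Lambda\to\Z^\Z$ for the map whose $n$-th entry is the winding number of the arc leaving $F^n\zeta$. The \emph{topological entropy} of $F$ is the supremum of its entropies on compact invariant subsets of $\Lambda$.
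\end{defi}

The map $F$ is an analytic area-preserving diffeomorphism between open subsets of $M$. The map $\Pi$ is continuous for the product topology, and $\Pi\circ F=\sigma\circ\Pi$, where $\sigma$ is the shift.

\begin{theorem}\label{thm:range}
The map $F$ has positive topological entropy if and only if
\[
\textup{(I)}\quad \beta>0\ \text{ and }\ h>-\frac{\alpha}{L},
\qquad\text{or}\qquad
\textup{(II)}\quad \beta<0\ \text{ and }\ \min_\ell V<h<0 .
\]
In both cases the entropy is infinite. In case \textup{(I)} there are $k_0\geq1$ and a uniformly hyperbolic invariant set which $\Pi$ maps homeomorphically onto $\{k_0,k_0+1,\dots\}^\Z$. In case \textup{(II)}, for every large integer $K$, the map $F^2$ has a compact hyperbolic set on which it is conjugate to the full shift on $K^2$ symbols.
\end{theorem}

The inequality $h>\min_\ell V$ only says that $M$ is not empty. Thus for $\beta<0$ every negative energy at which there are bounces is chaotic, and no other energy is. For $h\ge0$ the billiard is chaotic exactly when $\beta>0$, and in this range we can say more. Put $\Omega=(\Z\setminus\{0\})^\Z$.

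\begin{theorem}\label{thm:full}
Let $h\ge0$.
\begin{enumerate}
\item For every $\beta>0$, the map $\Pi$ is a homeomorphism of the whole set $\Lambda$ onto a subset of $\Omega$.
\item There is a number $\beta_*=\beta_*(\alpha,h,L)$, with
\[
\tfrac54\,(hL^2+\alpha L)<\beta_*\le 24\,(hL^2+\alpha L),
\]
such that $\Pi(\Lambda)=\Omega$ if and only if $0<\beta<\beta_*$. For these values $F|_\Lambda$ is conjugate to the shift on $\Omega$. For $\beta\ge\beta_*$ no orbit realises the sequence
\[
s^*=(\dots,1,-1,\,2,\,-1,1,\dots),\qquad s^*_0=2,\quad s^*_n=(-1)^n\ \ (n\ne0).
\]
\end{enumerate}
\end{theorem}

The threshold is determined by one trajectory, the one launched along the wall from the point $(0,-L)$; see \eqref{eq:betastar}.

Section~\ref{sec:fixed} describes the solutions joining two points of the wall. In Section~\ref{sec:symb} we concatenate them into horseshoes. In case (I) the arcs spiral many times around the centre, as do the arcs with large winding number in \cite{DTT,BT}. In case (II) they oscillate radially many times between two very slow bounces. Section~\ref{sec:none} excludes chaos for all other parameters. Theorem~\ref{thm:full} is proved in Section~\ref{sec:full} by means of a comparison principle. Section~\ref{sec:concl} contains final remarks, and Appendix~\ref{app} a fixed point lemma used in Section~\ref{sec:symb}.

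\section{Fixed-ends trajectories}\label{sec:fixed}

We measure the polar angle from the downward vertical, $z=(r\sin\theta,-r\cos\theta)$, so that $\ell=\{r\cos\theta=L\}$. The polar angle of a bounce is denoted by $\vartheta\in(-\pi/2,\pi/2)$. An arc from $\vartheta$ to $\vartheta'$ with winding number $k$ ends at $\theta=\vartheta'+2\pi k$. Let $C=r^2\dot\theta$ be the angular momentum. Just after ($+$) and just before ($-$) a bounce we have
\begin{equation}\label{eq:bounce}
C^\pm=Lp\pm xw,\qquad r\dot r^\pm=xp\mp Lw .
\end{equation}
The mirror symmetry $S(x,p)=(-x,-p)$ and the time reversal $R(x,p)=(x,-p)$ satisfy $SF=FS$ and $RFR=F^{-1}$. They preserve $\Lambda$, and
\begin{equation}\label{eq:symcode}
\Pi(S\zeta)_n=-\Pi(\zeta)_n,\qquad \Pi(R\zeta)_n=-\Pi(\zeta)_{-n-1}.
\end{equation}

On a solution with $C>0$ we may use $\theta$ as parameter. Define $\psi\in(-\pi/2,\pi/2)$ by $\dot r=|\dot z|\sin\psi$, and put $\phi=\theta-\psi$, so that $\dot z=|\dot z|(\cos\phi,\sin\phi)$. With $N(r)=hr^2+\alpha r+\beta$ we have $C^2=2N(r)\cos^2\psi$. Newton's equation gives $d\phi/d\theta=rV'(r)/|\dot z|^2$, whence
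\begin{equation}\label{eq:polar}
\frac{d\log r}{d\theta}=\tan\psi,\qquad
\frac{d\psi}{d\theta}=\kappa(r):=\frac{2hr^2+\alpha r}{2N(r)},\qquad
\frac{d\phi}{d\theta}=1-\kappa(r).
\end{equation}

\begin{lemma}\label{lem:convex}
Let $\beta\geq0$. Along any solution, $\ddot y>0$ as long as $y<0$. Hence a solution leaving $\ell$ with $\dot y\ge0$ stays in $\mathcal P$ until it collides or crosses $\{y=0\}$, and one of the two happens. In particular no arc has winding number zero.
\end{lemma}

\begin{proof}
We have $\ddot y=-yV'(r)/r$ and $V'>0$. For the last claim, $\theta$ is monotone, so it cannot return to $(-\pi/2,\pi/2)$ after leaving this interval.
\end{proof}

The radial motion obeys
\begin{equation}\label{eq:radial}
\ddot r=\frac{C^2-2\beta}{r^3}-\frac{\alpha}{r^2}.
\end{equation}
If $C^2>2\beta$, this is the radial Kepler equation with angular momentum $\gamma=\gamma(C):=\sqrt{C^2-2\beta}$. Its eccentricity $e$ and true anomaly $f$ satisfy
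\begin{equation}\label{eq:kepler}
\alpha e\cos f=\frac{\gamma^2}{r}-\alpha,\qquad \alpha e\sin f=\gamma\dot r,\qquad
e^2=1+\frac{2h\gamma^2}{\alpha^2},\qquad \frac{d\theta}{df}=\frac C\gamma .
\end{equation}
Let $A(u,v)=\int_0^v(1+u\tau^2)^{-1}d\tau$. This function is analytic where $1+uv^2>0$, and equals $\arctan(v\sqrt u)/\sqrt u$ for $u>0$. We attach to a bounce the two angles
\begin{equation}\label{eq:omega}
\omega^\pm=\vartheta+C^\pm A\Bigl(u^\pm,\frac{r\dot r^\pm}{\alpha r-u^\pm}\Bigr),\qquad u^\pm=(C^\pm)^2-2\beta ,
\end{equation}
whenever $u^\pm<\alpha r$ and $A$ is defined. The point of this formula is that it remains analytic at $u^\pm=0$. By \eqref{eq:bounce},
\begin{equation}\label{eq:symomega}
C^\pm\circ S=-C^\pm,\quad \omega^\pm\circ S=-\omega^\pm,\qquad
C^\pm\circ R=-C^\mp,\quad \omega^\pm\circ R=\omega^\mp .
\end{equation}

\begin{lemma}\label{lem:connect}
Let $\zeta,\zeta'\in M$ satisfy $C^+(\zeta)=C^-(\zeta')=c>0$, with $0<c^2-2\beta<\alpha r$ at both points. Let $m\ge1$ and $k$ be integers. Assume either that $h<0$, or that $m=1$ and $\dot r^+(\zeta)<0<\dot r^-(\zeta')$. Follow the solution leaving $\zeta$, ignoring the wall. It reaches the incoming state of $\zeta'$ at $\theta=\vartheta'+2\pi k$, after exactly $m$ pericentres, if and only if
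\begin{equation}\label{eq:connect}
\omega^+(\zeta)+2\pi m\,\frac{c}{\gamma(c)}=\omega^-(\zeta')+2\pi k .
\end{equation}
\end{lemma}

\begin{proof}
Both states have the same $\gamma$ and $e$, and $\cos f<0$ at both. By \eqref{eq:kepler} their anomalies are $\pi-a^+$ and $\pi-a^-$ modulo $2\pi$, where $a^\pm=\arctan\bigl(\gamma r\dot r^\pm/(\alpha r-\gamma^2)\bigr)$ is evaluated at $\zeta$ and at $\zeta'$ respectively. Under either assumption, $1+e\cos f>0$ on $[\pi-a^+,\pi-a^-+2\pi m]$. So the solution runs through this interval, passes $m$ pericentres, and ends with the required values of $r$ and $\dot r$. Meanwhile $\theta$ increases by $(2\pi m+a^+-a^-)c/\gamma$. Equating this with $\vartheta'+2\pi k-\vartheta$ gives \eqref{eq:connect}.
\end{proof}

When $\beta>0$ and $h\geq0$ there is also a geometric description. Put $\rho=\log r$, and let $H$ be the plane $(\rho,\theta)\in\R^2$ with the Jacobi metric $N(r)(d\rho^2+d\theta^2)$. Its geodesics are the lifts of the solutions of energy $h$. The half-plane behind the wall lifts to the sets
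\[
O_j=\{|\theta-2\pi j|<\pi/2,\ r\cos\theta\ge L\},\qquad j\in\Z,
\]
and an arc with winding number $k$ lifts to a geodesic segment from $\partial O_j$ to $\partial O_{j+k}$. The signs of the curvatures in the next lemma were already used in \cite{Bar}.

\begin{lemma}\label{lem:hadamard}
Let $\beta>0$ and $h\geq0$. Then $0<\kappa<1$, the function $\kappa$ is strictly increasing in $r$ and decreasing in $\beta$, and $\lim_{r\to\infty}\kappa\ge1/2$. The surface $H$ is complete and has negative curvature. The sets $O_j$ are closed and convex, and their mutual distances are at least $\pi\sqrt\beta$.
\end{lemma}

\begin{proof}
We have $2\kappa=d\log N/d\rho$, and $\log N$ is strictly convex in $\rho$ because $N$ is a positive combination of at least two distinct exponentials of $\rho$. The other properties of $\kappa$ are read off \eqref{eq:polar}. The curvature is $-N^{-1}d\kappa/d\rho<0$. The bound $N\geq\beta$ gives completeness and the distance estimate. On a geodesic segment with endpoints in $O_j$ the angle $\theta$ is monotone, so $y<0$. Hence $y$ is a convex function of time, and $y\le-L$ throughout.
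\end{proof}

In particular, two points of $H$ are joined by a unique geodesic, which depends smoothly on them.

\section{Construction of symbolic dynamics}\label{sec:symb}

We now prove the existence part of Theorem~\ref{thm:range}. The unknowns are the absolute values $c_n$ of the angular momenta of consecutive arcs. In both cases \eqref{eq:connect} will take the form
\begin{equation}\label{eq:rec}
g_{a_n}(c_n)=G(c_n,c_{n-1})+G(c_n,c_{n+1}),\qquad n\in\Z,
\end{equation}
where $a_n$ is the $n$-th symbol, $G$ is a fixed analytic function, and the functions $g_a$ are very steep. Lemma~\ref{lem:app} solves such systems. It then remains to check that the resulting solutions do not meet the wall too early.

\begin{prop}\label{prop:I}
In case \textup{(I)} there are $k_0\geq1$ and a uniformly hyperbolic invariant set which $\Pi$ maps homeomorphically onto $\{k_0,k_0+1,\dots\}^\Z$.
\end{prop}

\begin{proof}
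Put $c_*=\sqrt{2\beta}$ and $\zeta_*=(0,c_*/L)$. At this point $w^2=2(h+\alpha/L)>0$, so $\zeta_*\in M$. Moreover $C^\pm=c_*$ and $\dot r^\pm=\mp w$ there, and the map $(x,p)\mapsto(C^-,C^+)$ has Jacobian $-2Lw\neq0$. Let $\zeta(c',c)$ be its local inverse. The functions $\omega^\pm$ are analytic near $\zeta_*$. The involution $SR$ fixes $\zeta_*$ and exchanges $C^-$ with $C^+$, so \eqref{eq:symomega} gives
\[
\omega^-(\zeta(c,c'))=-\omega^+(\zeta(c',c)).
\]
Define $\omega_*=\omega^+(\zeta_*)$ and
\[
G(c,c')=\omega_*-\omega^+(\zeta(c',c)),\qquad g_k(c)=\frac{2\pi c}{\gamma(c)}-2\pi k+2\omega_* .
\]
For the points $\zeta_n=\zeta(c_{n-1},c_n)$ and $\zeta_{n+1}$, with $m=1$ and $k=a_n$, equation \eqref{eq:connect} is exactly \eqref{eq:rec}.

Fix a small $\tau>0$. For all $\zeta$ close to $\zeta_*$, the outgoing solution has $\dot y>0$ and $\dot r<0$ on $[0,\tau]$, and $r(\tau)<L$. The incoming solution has the time-reversed properties. Choose $I=[c_*,c_*+\varepsilon]$ so short that this holds on $\zeta(I^2)$, that $\gamma^2<\alpha L$ on $I$, and that $|G|\le1$ on $I^2$. Let $B>0$ bound the first derivatives of $G$ on $I^2$. As $c\downarrow c_*$,
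\[
g_k(c)\to+\infty,\qquad g_k'(c)=-4\pi\beta/\gamma(c)^3\to-\infty .
\]
So for $k\geq k_0$, with $k_0$ large, the intervals $I_k=g_k^{-1}([-2,2])$ lie in the interior of $I$, and $|g_k'|\ge8B$ on them. They are disjoint because $4<2\pi$. Lemma~\ref{lem:app} gives a solution $(c_n)$ of \eqref{eq:rec} for each sequence $(a_n)$ of integers $\geq k_0$.

By Lemma~\ref{lem:connect}, a solution with one pericentre leads from $\zeta_n$ to $\zeta_{n+1}$. During its first and last $\tau$ units of time it lies in $\mathcal P$, except at the endpoints. In between it has $r<L$. Hence it is an arc with winding number $a_n$, and $F\zeta_n=\zeta_{n+1}$. The map $(a_n)\mapsto\zeta_0$ is continuous and is a right inverse of $\Pi$, so it is a homeomorphism onto its image.

Nearby arcs have the same $m$ and $k$, and so they also satisfy \eqref{eq:connect}. Therefore tangent vectors along these orbits solve the linearisation of \eqref{eq:rec}. The last part of Lemma~\ref{lem:app} gives uniform hyperbolicity.
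\end{proof}

For $\beta<0$ the winding numbers cannot be large in this way, and we use the number of radial oscillations as the symbol.

\begin{prop}\label{prop:II}
In case \textup{(II)}, for every large $K$, the map $SF$ has a compact hyperbolic set $\Gamma_K$ on which it is conjugate to the full shift on $K$ symbols.
\end{prop}

\begin{proof}
The quadratic $N$ has roots $0<r_-<r_+$, the motion takes place in $r_-\le r\le r_+$, and $r_+>L$. Let $(x_*,-L)$, with $x_*>0$, be a point where the wall meets the circle $r=r_+$, and let $\vartheta_*\in(0,\pi/2)$ be its polar angle. Since $2N-rN'=\alpha r+2\beta$, we have
\begin{equation}\label{eq:corner}
r_+^3V'(r_+)=\alpha r_++2\beta=-r_+N'(r_+)>0 .
\end{equation}
Thus, near $(p,w)=(0,0)$, the energy relation defines an analytic function $x=x_*+O(p^2+w^2)$. The map
\[
(p,w)\mapsto(c',c):=(-C^-,C^+)=(xw-Lp,\;xw+Lp)
\]
is analytically invertible near the origin. Small $c',c>0$ give $w>0$, and hence a point $\zeta(c',c)\in M$. By \eqref{eq:corner} we have $0<u^\pm<\alpha r$ near the origin, so $\omega^\pm$ is analytic there. Also $C^\pm$ and $\dot r^\pm$ vanish at the origin. Therefore
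\[
G(c,c'):=\vartheta_*-\omega^+(\zeta(c',c))=O(c^2+c'^2).
\]
By \eqref{eq:symomega}, $R\zeta(c',c)=\zeta(c,c')$ and $\omega^-(S\zeta(c,c'))=-\omega^+(\zeta(c',c))$.

Put $\zeta_n=\zeta(c_{n-1},c_n)$. Then $C^+(\zeta_n)=C^-(S\zeta_{n+1})=c_n$. For the points $\zeta_n$ and $S\zeta_{n+1}$, with $k=1$ and $m=a_n$, equation \eqref{eq:connect} is \eqref{eq:rec} with
\[
g_m(c)=\frac{2\pi mc}{\gamma(c)}-2(\pi-\vartheta_*).
\]
Let $b=\sqrt{-2\beta}\,(1-\vartheta_*/\pi)$, so that $g_m(c)=2(\pi-\vartheta_*)\bigl((mc/b)(1+O(c^2))-1\bigr)$. Take
\[
I=\Bigl[\frac b{3K},\frac{2b}K\Bigr],\qquad m\in\{K+1,\dots,2K\}.
\]
For large $K$, on $I^2$ we have $|G|\le\delta$ with $\delta=O(K^{-2})$, and the first derivatives of $G$ are bounded by $B=1$. On $I$, the derivative $g_m'$ is at least a positive multiple of $K$. The function $g_m$ is less than $-1$ at the left endpoint of $I$ and greater than $1$ at the right one. Finally, $g_{m+1}-g_m=2\pi c/\gamma$ is at least a positive multiple of $K^{-1}$, and so exceeds $4\delta$. Hence the intervals $I_m=g_m^{-1}([-2\delta,2\delta])\subset I$ are disjoint, and Lemma~\ref{lem:app} applies.

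Let $(c_n)$ be one of the solutions it provides. By Lemma~\ref{lem:connect}, a solution of the equations of motion leads from $\zeta_n$ to $S\zeta_{n+1}$, with $\theta$ increasing from $\vartheta_n$ to $2\pi-\vartheta_{n+1}$. Because $r\le r_+$, it lies in $\mathcal P$ when $\vartheta_*<\theta<2\pi-\vartheta_*$. Moreover
\[
0\le\vartheta_*-\vartheta_n=O(K^{-2}),\qquad \dot\theta\ge\frac{c_n}{r_+^2}\ge\frac{b}{3Kr_+^2},
\]
so the initial part with $\theta\le\vartheta_*$ lasts a time $O(K^{-1})$. During this time the particle stays close to $(x_*,-L)$, where $\ddot y=-yV'(r)/r>0$ by \eqref{eq:corner}. It starts with $\dot y>0$, so it does not return to the wall. The final part is treated in the same way, backwards in time. Thus $SF\zeta_n=\zeta_{n+1}$.

The map $(a_n)\mapsto\zeta_0$ is continuous and intertwines the shift with $SF$. It is injective, since $C^+((SF)^n\zeta_0)\in I_{a_n}$. Let $\Gamma_K$ be its image. Hyperbolicity follows as in Proposition~\ref{prop:I}.
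\end{proof}

Since $(SF)^2=F^2$, the map $F^2$ is conjugate on $\Gamma_K$ to the full shift on $K^2$ symbols, and $F$ has entropy at least $\log K$ on $\Gamma_K\cup S\Gamma_K$. In case (I) we may restrict to finite alphabets. So the entropy is infinite in both cases.

\section{Absence of chaos for the other parameters}\label{sec:none}

If $\beta<0$ and $h\le\min_\ell V$, then $M$ is empty. The following three propositions cover the remaining parameters, and complete the proof of Theorem~\ref{thm:range}. We use the variational principle for the entropy \cite{KH}.

\begin{prop}
If $\beta>0$ and $h\le-\alpha/L$, then $\Lambda$ is empty.
\end{prop}

\begin{proof}
On the wall $r\geq L$, so $C^2\le2N(r)=2r(hr+\alpha)+2\beta\le2\beta$. Since $h<0$, the radius is bounded by some $r_+$, and \eqref{eq:radial} gives $\ddot r\le-\alpha/r_+^2$ on every arc. At a bounce $\dot r$ jumps downwards, by \eqref{eq:bounce}. So $r$ is a positive, uniformly concave function of time, and the trajectory exists only on a bounded time interval. By Lemma~\ref{lem:convex} each arc crosses the strip $-L\le y\le-L/2$, where the speed is bounded. Hence the durations of the arcs are bounded below, and there are only finitely many arcs.
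\end{proof}

\begin{prop}
If $\beta<0$ and $h\ge0$, every $F$-invariant probability measure is concentrated at $(0,0)$. In particular the entropy is zero.
\end{prop}

\begin{proof}
We claim that if $(x,p)\ne(0,0)$, $xp\ge0$ and $F(x,p)=(x',p')$, then
\[
|x'|>|x|\qquad\text{and}\qquad x'p'>0 .
\]
Using $S$, assume $x,p\ge0$. Then $C>0$ on the arc, which starts with $\vartheta\geq0$, $\phi\in(0,\pi/2]$ and $\psi\ge\vartheta-\pi/2$. Now $\kappa-\frac12=(hr^2-\beta)/(2N)>0$, while $\psi$ stays below $\pi/2$. By \eqref{eq:polar} the final angle $\theta_1$ satisfies $\theta_1-\vartheta<2(\pi-\vartheta)$. Thus $\vartheta<\theta_1<2\pi-\vartheta$, which gives $|x'|>|x|$.

If $\theta_1<\pi/2$, then $x'>0$ and $Lp'=C+x'w'>0$. Otherwise $3\pi/2<\theta_1<2\pi$ and $x'<0$. In that case the final direction satisfies $\phi_1=\theta_1-\psi_1>\pi$, and also $\phi_1<\pi/2+(\theta_1-\vartheta)/2<3\pi/2$. So $p'<0$, and the claim is proved.

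Using $R$ when $xp\le0$, we see that $|x|$ increases strictly along the forward or the backward orbit of each point of $\Lambda\setminus\{(0,0)\}$. Such a point is not recurrent for both $F$ and $F^{-1}$, and Poincar\'e's recurrence theorem concludes the proof.
\end{proof}

\begin{prop}
If $\beta=0$, the entropy is zero.
\end{prop}

\begin{proof}
This is a standard consequence of the first integral of \cite{GJ}. The function $D=C^2-2L(\dot xC+\alpha y/r)$ is constant on Kepler orbits. On the wall it equals $2hx^2+2\alpha r-r^2p^2$ for both signs of $\dot y$, so $D\circ F=D$. Its critical points in $M$ satisfy $p=0$ and $x(2h+\alpha/r)=0$; there are at most three.

Take a non-atomic ergodic measure on a compact invariant set. The Hamiltonian vector field of $D$ is $F$-invariant, bounded on that set, and non-zero almost everywhere. So one Lyapunov exponent vanishes, and by area preservation so does the other. Ruelle's inequality \cite{Ruelle} bounds the entropy by the sum of the positive exponents, which is zero. Atomic ergodic measures have zero entropy as well.
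\end{proof}

\section{The full shift at non-negative energy}\label{sec:full}

In this section $h\ge0$ and $\beta>0$. By Lemma~\ref{lem:convex}, $\Pi(\Lambda)\subset\Omega$. As in \cite{DTT}, the obstacle to realising a given sequence is tangency with the wall. We therefore begin with the trajectories that cannot stay near the centre.

Describe a state on the wall by its polar angle $\vartheta$ and the direction $\phi$ of its velocity. The states with $\dot y\ge0$ and $C>0$ form the set
\[
\mathcal W=\{(\vartheta,\phi): |\vartheta|<\pi/2,\ 0\le\phi<\vartheta+\pi/2\}.
\]
Those with $\phi=0$ are tangent to the wall. Let $o=(0,0)\in\mathcal W$. For $\xi\in\mathcal W$, consider the solution of \eqref{eq:polar} issued from $\xi$, ignoring the wall, on its maximal interval $[\vartheta,\theta_\infty)$. Since $\psi$ increases, $\theta_\infty<\infty$ forces $\psi\to\pi/2$, and then $r\to\infty$ because $N\cos^2\psi$ is constant. By Lemma~\ref{lem:convex}, $\theta_\infty>\pi/2$, and the solution lies in $\mathcal P$ for $\vartheta<\theta\le3\pi/2$, as long as it is defined.

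\begin{defi}
The state $\xi\in\mathcal W$ \emph{exits} if $\theta_\infty\le3\pi/2$. It \emph{hits} if its solution meets $\ell$ at some angle in $(3\pi/2,5\pi/2)$. At the first such angle $\theta_1$ the direction $\phi_1$ lies in $(\pi,2\pi]$, and we put
\[
T\xi=(2\pi-\theta_1,\ \phi_1-\pi).
\]
This is the mirror image of the reflected state. The \emph{escape set} $E(\beta)$ consists of those $\xi$ for which there is $n\ge0$ such that $\xi,T\xi,\dots,T^n\xi$ are defined and lie in $\mathcal W$, and $T^n\xi$ exits.
\end{defi}

If $T\xi\in\mathcal W$, then $\phi_1\in(\pi,2\pi)$ and the hit is transversal. So the billiard trajectory issued from a state of $E(\beta)$ meets $\ell$ only finitely many more times, always transversally, and then goes to infinity. We order the states by
\[
(\vartheta,\phi)\preceq(\tilde\vartheta,\tilde\phi)\iff \vartheta\le\tilde\vartheta\ \text{ and }\ \phi\ge\tilde\phi .
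\]

\begin{lemma}\label{lem:comp}
Let $0<\tilde\beta\le\beta$, and let $\xi=(\vartheta,\phi)\preceq\tilde\xi=(\tilde\vartheta,\tilde\phi)$ belong to $\mathcal W$. Follow $\xi$ with parameter $\beta$ and $\tilde\xi$ with parameter $\tilde\beta$.
\begin{enumerate}
\item If $\xi$ exits, so does $\tilde\xi$.
\item If $\xi$ hits and $\tilde\xi$ does not exit, then $\tilde\xi$ hits and $T\xi\preceq T\tilde\xi$. The directions $\phi'$ of $T\xi$ and $\tilde\phi'$ of $T\tilde\xi$ satisfy
\begin{equation}\label{eq:gap}
\phi'-\tilde\phi'\ \ge\ \phi-\tilde\phi+\int_{\tilde\vartheta}^{3\pi/2}\bigl(\tilde\kappa(\tilde r)-\kappa(r)\bigr)\,d\theta ,
\end{equation}
where the integrand is non-negative.
\item If $\xi\in E(\beta)$, then $\tilde\xi\in E(\tilde\beta)$.
\end{enumerate}
Part 2 also holds when $\tilde\xi=o$ and the first solution starts at $\theta=0$ with $r<L$ and $\phi=0$.
\end{lemma}

\begin{proof}
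At $\theta=\tilde\vartheta$ the first solution lies in $\overline{\mathcal P}$ and the second on $\ell$, so $r\le\tilde r$. Since $\kappa<1$, the direction increases with $\theta$. Therefore $\tilde\psi-\psi\geq\phi-\tilde\phi\ge0$ at $\theta=\tilde\vartheta$. Both facts also hold in the situation of the last sentence.

By Lemma~\ref{lem:hadamard}, the system \eqref{eq:polar} for $(\log r,\psi)$ is cooperative, and $\tilde\kappa\ge\kappa$. The comparison theorem for cooperative systems (see \cite{Smith}) gives $r\le\tilde r$ and $\psi\le\tilde\psi$ for as long as both solutions exist. It follows that $\tilde\psi-\psi$ is non-decreasing and that $\tilde\theta_\infty\le\theta_\infty$. This proves part 1.

In part 2, the function $\tilde r\cos\theta$ vanishes at $3\pi/2$. Either it is at least $L$ at $\theta_1$, or it tends to $+\infty$ at $\tilde\theta_\infty\le\theta_1$. So $\tilde\xi$ hits at some $\tilde\theta_1\le\theta_1$. As the direction of the first solution increases,
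\[
\phi'-\tilde\phi'\ge(\tilde\psi-\psi)(\tilde\theta_1)\ge(\tilde\psi-\psi)(3\pi/2).
\]
This gives \eqref{eq:gap} and $T\xi\preceq T\tilde\xi$. If moreover $T\xi\in\mathcal W$, then $T\tilde\xi\in\mathcal W$, and part 3 follows by induction.
\end{proof}

\begin{lemma}\label{lem:far}
For each $\beta>0$ there is $\bar\vartheta\in(\pi/4,\pi/2)$ such that $E(\beta)$ contains all states with $\vartheta\ge\bar\vartheta$ and $0\le\phi\le\pi/2$. Every point of $\Lambda$ has $|\vartheta|<\bar\vartheta$.
\end{lemma}

\begin{proof}
Consider $\xi=(\vartheta,\pi/2)$ as $\vartheta\uparrow\pi/2$. The initial value of $\psi$ tends to $0$, so $C\to\infty$. Since $2N(r)\ge C^2$, the minimum of $r$ along the solution tends to infinity. Thus eventually $\kappa>2/5$ along it.

Suppose that $\xi$ does not exit. As $r$ is large, it hits at $\theta_1=3\pi/2+o(1)$, with $\psi_1\geq2\pi/5-o(1)$. The solution issued from $T\xi\in\mathcal W$ starts with $\psi=\psi_1+3\pi-2\theta_1>\pi/4$. Along it $r$ increases, so $\kappa>2/5$, and it sweeps an angle smaller than $\frac52\cdot\frac\pi4<\pi$. Hence $T\xi$ exits.

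So $(\bar\vartheta,\pi/2)\in E(\beta)$ for $\bar\vartheta$ close to $\pi/2$, and the first claim follows from Lemma~\ref{lem:comp}. For the second, use $S$ and $R$ to reduce to $x,p\ge0$, and recall that $\Lambda$ does not meet $E(\beta)$.
\end{proof}

We can now define the threshold:
\begin{equation}\label{eq:betastar}
\beta_*=\sup\{\beta>0:\ o\in E(\beta)\}.
\end{equation}
We shall see at the end of the section that this set is non-empty and bounded.

\begin{lemma}\label{lem:open}
We have $o\in E(\beta)$ if and only if $\beta<\beta_*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comp}, it suffices to show that $o\in E(\beta)$ implies $o\in E(\beta')$ for all $\beta'$ close to $\beta$. Suppose that $T^no$ exits, and let $\bar\vartheta$ be given by Lemma~\ref{lem:far} for $2\beta$. At some angle $\theta'<3\pi/2$, the solution issued from $T^no$ has $\psi>\pi/4$ and $r>L/\cos\bar\vartheta$. The preceding hits are transversal, so the same is true for $\beta'$ close to $\beta$. Both inequalities persist for $\theta\ge\theta'$.

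If the perturbed state does not exit, it therefore hits at some $\theta_1<2\pi$. Its image has polar angle $2\pi-\theta_1>\bar\vartheta$ and direction $\theta_1-\psi_1-\pi<\pi-\bar\vartheta-\pi/4<\pi/2$. So the image lies in $E(2\beta)\subset E(\beta')$.
\end{proof}

We turn to the coding. For open Euclidean billiards without eclipse, injectivity is classical \cite{Morita}. Here eclipses may occur and the alphabet is infinite, and we use the gluing construction of Burago, Ferleger and Kononenko \cite{BFK}. We need the following facts from \cite[II.1.4, II.2.2, II.2.13, II.11.1]{BH}. Gluing CAT(0) spaces along complete convex subsets gives a CAT(0) space. In a CAT(0) space local geodesics are geodesics, the distance is convex, and two geodesic lines at bounded distance either have the same image or bound a flat strip.

Given $s\in\Omega$, we always put $j_0=0$ and $j_{n+1}=j_n+s_n$. An orbit with code $s$ lifts to a broken geodesic in $H$ with vertices $P_n\in\partial O_{j_n}$.

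\begin{prop}\label{prop:inj}
For every $\beta>0$, the map $\Pi$ is a homeomorphism of $\Lambda$ onto its image.
\end{prop}

\begin{proof}
Let $\zeta^i,\zeta\in\Lambda$ satisfy $\Pi(\zeta^i)\to\Pi(\zeta)=s$. We show that $\zeta^i\to\zeta$. Applied to constant sequences, this also proves injectivity.

Take copies $H_n$ of $H$, $n\in\Z$, and glue $H_{n-1}$ to $H_n$ along $O_{j_n}$. By Lemma~\ref{lem:hadamard} the result is a CAT(0) space $X$. Place the $n$-th arc of $\zeta$ in $H_n$. If $Z$ and $Z'$ lie on the arcs before and after $P_n$, the function $P\mapsto d(Z,P)+d(P,Z')$ is convex on $H$. By the reflection law, its gradient at $P_n$ is a normal vector pointing into $O_{j_n}$. So $P_n$ minimises it on $O_{j_n}$. Hence the trajectory of $\zeta$ is a local geodesic of $X$, and thus a geodesic line. Likewise, for each $q$ and all large $i$, the arcs of $\zeta^i$ with $|n|\le q$ form a geodesic of $X$.

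By Lemma~\ref{lem:far}, any subsequence has a further subsequence along which the vertices converge, $P^i_n\to P_n'\in\partial O_{j_n}$ for all $n$. The broken geodesic through the $P_n'$ is then a geodesic line of $X$. The same lemma bounds $d(P_n,P'_n)$ uniformly in $n$, so by convexity the two lines are at bounded distance. They cannot bound a flat strip, because near an interior point of an arc of $\zeta$ the space $X$ is a surface of negative curvature. So they have the same image.

The line of $\zeta$ meets the set shared by $H_{n-1}$ and $H_n$ only at $P_n$. Hence $P_n'=P_n$ for all $n$. The points $P_0$ and $P_1$ determine $\zeta$ continuously, so $\zeta^i\to\zeta$.
\end{proof}

For surjectivity we follow the scheme of \cite{DTT}: we minimise the Jacobi length for periodic sequences and then pass to the limit. Tangencies are excluded by Lemma~\ref{lem:comp}.

\begin{prop}\label{prop:onto}
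If $o\in E(\beta)$, then $\Pi(\Lambda)=\Omega$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:comp}, all the tangent states $(\vartheta,0)$ with $\vartheta\ge0$ belong to $E(\beta)$.

Let $s\in\Omega$ have period $q$. Let $Q$ be the complement in $H$ of the interiors of the $O_j$, with its length metric $d_Q$. Minimise $\sum_{n=0}^{q-1}d_Q(P_n,P_{n+1})$ over the points $P_n\in\partial O_{j_n}$, where $P_q$ is the translate of $P_0$ by $2\pi j_q$ in $\theta$. A path from a point of $O_j$ with radius $r$ to another $O_{j'}$ either sweeps an angle $\pi$ at radii $\geq r/2$, or descends to radius $r/2$. So its length is at least $\sqrt{N(r/2)}\log2$, and the minimum is attained.

Join consecutive points by shortest paths in $Q$, and project to the plane. We obtain a closed curve $u$ in $\overline{\mathcal P}\setminus\{0\}$, parametrised by Jacobi length. Shortest paths in a Riemannian manifold with smooth boundary are of class $C^1$ \cite{AA,MS}. So $u$ is $C^1$ between consecutive vertices, and it is a reparametrised solution away from $\ell$. Horizontal variations near a vertex respect all the constraints. By the Weierstrass--Erdmann condition, the horizontal component of the unit tangent is therefore continuous there. Consequently each contact of $u$ with $\ell$ is either tangential, or a transversal elastic reflection at a vertex.

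Suppose there are tangential contacts. Their times form a closed periodic set, so we can choose one, $t_0$, at which $|x|$ is largest. After a mirror symmetry and a time reversal if necessary, $x(t_0)\ge0$ and $\dot x(t_0)>0$. Just after $t_0$ there is no tangential contact, by maximality, and there is no vertex. So $u$ leaves the wall along the solution issued from a state $(\vartheta,0)$ with $\vartheta\ge0$. From then on it follows the billiard trajectory of this state, all of whose later contacts are transversal. That trajectory goes to infinity, which is absurd. Hence $u$ meets $\ell$ only at its vertices, transversally, and it is a billiard orbit with code $s$.

Now let $s\in\Omega$ be arbitrary, and approximate it by periodic sequences. By Lemma~\ref{lem:far} and a diagonal argument, we may assume that the vertices of the corresponding orbits converge to points $P_n\in\partial O_{j_n}$. The geodesic segments between them converge in $C^1$. The limit is a broken geodesic in $Q$ which obeys the reflection law at each $P_n$. If it were tangent to the wall somewhere, then up to $S$ and $R$ it would pass through a state $(\vartheta,0)$ with $\vartheta\geq0$. It would then have only finitely many vertices in one direction of time, a contradiction. So it is an orbit in $\Lambda$ with code $s$.
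\end{proof}

For the converse we use symmetric orbits. Suppose that $\zeta\in\Lambda$ has a code $s$ with $s_{-n}=s_n$ and $s_0=2$. By \eqref{eq:symcode}, $SRF\zeta$ has the same code, so $SRF\zeta=\zeta$ by Proposition~\ref{prop:inj}. The arc leaving $\zeta$ is then symmetric about $\theta=2\pi$, where it has $r<L$ and $\psi=0$. Shift $\theta$ by $2\pi$, and apply the last sentence of Lemma~\ref{lem:comp} to the second half of this arc. We find that
\begin{equation}\label{eq:half}
\text{either $o$ exits, or $o$ hits and } SF\zeta\preceq To .
\end{equation}
In the second case the direction of $To$ is strictly smaller than that of $SF\zeta$, by \eqref{eq:gap} and the strict monotonicity of $\kappa$.

\begin{prop}\label{prop:conv}
If $s^*\in\Pi(\Lambda)$, then $o\in E(\beta)$.
\end{prop}

\begin{proof}
Let $\Pi(\zeta)=s^*$, and put $\xi_n=(SF)^n\zeta$ for $n\ge1$. The arc leaving $\xi_n$ has winding number $(-1)^ns_n^*=1$. So $\xi_n\in\mathcal W$, it hits, and $T\xi_n=\xi_{n+1}$.

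Suppose that $o\notin E(\beta)$. By \eqref{eq:half}, Lemma~\ref{lem:comp} and induction, all the states $\tilde\xi_n=T^no$ are defined, lie in $\mathcal W$, and satisfy $\xi_n\preceq\tilde\xi_n$. Let $d_n\in[0,\pi)$ be the difference of their directions. We have $d_1>0$, and $d_n$ is non-decreasing by \eqref{eq:gap}.

For the solutions issued from $\xi_n$ and $\tilde\xi_n$, the proof of Lemma~\ref{lem:comp} gives $\tilde r\geq r$ and $\tilde\psi-\psi\ge d_1$ on $[\pi/2,3\pi/2]$. By \eqref{eq:polar}, $\log(\tilde r/r)\ge\pi d_1/2$ on $[\pi,3\pi/2]$. The arcs leaving the $\xi_n$ are geodesic segments between fixed compact parts of $\partial O_0$ and $\partial O_1$, so on them $r$ stays in a fixed compact subset of $(0,\infty)$. Hence $\kappa(\tilde r)-\kappa(r)\ge\eta$ on $[\pi,3\pi/2]$, with $\eta>0$ independent of $n$. Now \eqref{eq:gap} gives $d_{n+1}\ge d_n+\pi\eta/2$ for all $n$, contradicting $d_n<\pi$.
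\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Part 1 is Proposition~\ref{prop:inj}. By Lemma~\ref{lem:open} and Propositions~\ref{prop:onto} and~\ref{prop:conv}, the conditions $\beta<\beta_*$, $\Pi(\Lambda)=\Omega$ and $s^*\in\Pi(\Lambda)$ are equivalent for $\beta>0$. For $\beta\le0$, Theorem~\ref{thm:range} and its proof leave no room for a full shift, and one can also see this directly. An arc with winding number $k\geq2$ sweeps an angle larger than $3\pi$, whereas $\kappa\geq1/2$ and \eqref{eq:polar} bound this angle by $2\pi$.

It remains to estimate $\beta_*$. By \eqref{eq:kepler}, the solution issued from $o$ is
\[
\frac Lr=\frac{1+e\cos(\theta/\mu)}{1+e},\qquad e=1+\frac{2hL}{\alpha},\qquad \mu^2=1+\frac{\beta}{hL^2+\alpha L}.
\]
Thus $\theta_\infty=\mu\arccos(-1/e)\le\mu\pi$, and $o$ exits when $\mu=3/2$. By Lemma~\ref{lem:open}, $\beta_*>\frac54(hL^2+\alpha L)$.

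Now take $\mu=5$, that is, $\beta=24(hL^2+\alpha L)$. Then $\theta_\infty>5\pi/2$. On $(3\pi/2,5\pi/3)$ we have $L/r\geq\cos(\theta/5)>1/2>\cos\theta$, while $r>L$ at $\theta=2\pi$. So $o$ hits at some $\theta_1\in[5\pi/3,2\pi)$, where $r\le2L$ and
\[
\tan\psi_1=\frac rL\cdot\frac{e\sin(\theta_1/5)}{5(1+e)}<\frac25<\tan\frac\pi6 .
\]
The direction of $To$ is therefore $\theta_1-\psi_1-\pi>\pi/2$.

Suppose that some $\zeta\in\Lambda$ had the code $s_n=2(-1)^n$. By \eqref{eq:symcode} and injectivity, $R\zeta=\zeta$ and $SRF\zeta=\zeta$. So $SF\zeta$ would have $p=0$, that is, direction $\pi/2$. This contradicts \eqref{eq:half}. Hence $\Pi(\Lambda)\ne\Omega$, and $\beta_*\le24(hL^2+\alpha L)$.
\end{proof}

\section{Conclusions and final remarks}\label{sec:concl}

Theorem~\ref{thm:range} settles the presence of topological chaos in all the regimes of $h$ and $\beta$ left open in \cite{DTT}. The two signs of $\beta$ act through different mechanisms. For $\beta>0$ the angle swept by an arc diverges as $C^2\downarrow2\beta$, and the condition $h>-\alpha/L$ says precisely that the wall can produce angular momenta above this value. For $\beta<0$ and $h<0$ the number of radial oscillations between two bounces diverges as $C\to0$. For $\beta<0$ and $h\geq0$ there is no chaotic invariant set to be found, by min-max or any other method.

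Theorem~\ref{thm:full} shows that a restriction on $\beta$ in the theorem of \cite{DTT} is necessary, although $\beta$ need not be small. It also identifies the invariant set of that paper: since $\Pi$ maps it onto $\Omega$ and is injective on $\Lambda$, that set is all of $\Lambda$. The loss of the full shift through a grazing orbit is analogous to the onset of pruning in disk billiards, studied by Hansen \cite{Hansen}.

Some questions are not answered here. We have no closed formula for $\beta_*$, and we do not describe $\Pi(\Lambda)$ completely for $\beta\ge\beta_*$. We do not determine the Lebesgue measure of $\Lambda$ in Theorem~\ref{thm:full}. Positive topological entropy does not decide whether the system is ergodic for some parameters in case (II), a question of the kind raised in \cite{PTZ}. Finally, we have not treated $\alpha\le0$, or the motion on the far side of the wall.

\appendix
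\section{A fixed point lemma for sequences}\label{app}

The following is the usual contraction argument near an anti-integrable limit, in the sense of Aubry and Abramovici \cite{AubAb}.

\begin{lemma}\label{lem:app}
Let $I$ be a compact interval and $\delta,B>0$. Let $G\in C^1(I^2)$ satisfy $|G|\le\delta$ and $|\partial_1G|,|\partial_2G|\le B$. Let $\mathcal A$ be a finite or countable set. For $a\in\mathcal A$, let $I_a\subset I$ be an interval and $g_a:I_a\to[-2\delta,2\delta]$ a diffeomorphism with $|g_a'|\ge8B$.

Then for each $(a_n)\in\mathcal A^\Z$, the system \eqref{eq:rec} has exactly one solution $(c_n)\in\prod_n I_{a_n}$, and each $c_n$ depends continuously on $(a_n)$. Every solution $(v_n)$ of the linearised system satisfies
\[
|v_n|\ge|v_{n-1}|\ \Longrightarrow\ |v_{n+1}|\ge5|v_n|,\qquad
|v_n|\ge|v_{n+1}|\ \Longrightarrow\ |v_{n-1}|\ge5|v_n| .
\]
\end{lemma}

\begin{proof}
The map
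\[
(c_n)\mapsto\Bigl(g_{a_n}^{-1}\bigl(G(c_n,c_{n-1})+G(c_n,c_{n+1})\bigr)\Bigr)_n
\]
sends $\prod_nI_{a_n}$ into itself, and has Lipschitz constant at most $4B/(8B)=1/2$ for the supremum distance. This gives existence and uniqueness.

If two symbol sequences agree at the index $n$, the corresponding solutions satisfy $|c_n-c_n'|\le\frac12\max_{|i-n|\le1}|c_i-c_i'|$. So if they agree for $|i-n|\le q$, then $|c_n-c_n'|\le2^{-q}|I|$, which proves continuity.

Finally, the linearised equation gives $(8B-2B)|v_n|\le B|v_{n-1}|+B|v_{n+1}|$, and both implications follow.
\end{proof}

In the coordinates $(c_{n-1},c_n)$ of Section~\ref{sec:symb}, the two implications provide a pair of complementary cones. One is strictly invariant under the map and the other under its inverse, and each is expanded by a factor of at least $5$ in the maximum norm. This is the cone criterion for uniform hyperbolicity \cite{KH}.

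\end{document}
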